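\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Corollary \ref{cor:size}}
\newtheorem*{introC}{Theorem \ref{thm:general}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Degrees of accessory irrationalities]{The degrees of accessory irrationalities\\ for the general polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n$ and $j$ we determine, up to finitely many exceptions, the degrees
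of the field extensions over which the general complex polynomial of degree
$n$ can be reduced to $j$ parameters. It follows that a reduction to
$n^{o(1)}$ parameters requires degree $(n!)^{1-o(1)}$. The main tool is a
divisibility which holds for every finite group.
\end{abstract}

\maketitle

\section{Introduction}

The general quintic cannot be brought to a one-parameter form by a rational
Tschirnhaus transformation, but it can after an extension of the field of
coefficients \cite{Kl}. Following Klein, the elements adjoined for such a
purpose are called accessory irrationalities. When none are allowed, the number
of parameters needed is the essential dimension of Buhler and Reichstein
\cite{BR}. Allowing suitable towers of them leads to resolvent degree and
Hilbert's 13th problem \cite{Bra,FKW,RS}. Farb and Wolfson \cite{FW} and
Shukla \cite{Sh} have recently taken up the quantitative problem: what degree
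must an extension have in order to reduce the number of parameters to a given
value?

Throughout the paper $k$ is a field of characteristic zero.

\begin{defi}
Let $G$ be a finite group and $V$ a faithful representation of $G$ over $k$.
Put $L=k(V)$ and $K=L^G$, and let $\tau$ be the $G$-torsor
$\Spec L\to\Spec K$. A finite field extension $K'/K$ is \emph{$j$-reducing} if
$\ed_k(\tau_{K'})\le j$, that is, if $\tau_{K'}$ descends to a field $K_0$ with
$k\subseteq K_0\subseteq K'$ and $\operatorname{trdeg}_kK_0\le j$. We write
$d_j(G)$ for the least degree of a $j$-reducing extension.
\end{defi}

For $G=S_n$ we always take $V=k^n$. Then $K=k(a_1,\dots,a_n)$ is the field of
coefficients of the general polynomial $f=x^n+a_1x^{n-1}+\dots+a_n$. An
extension $K'$ is $j$-reducing exactly when $K'[x]/(f)$ has a generator whose
characteristic polynomial has coefficients in a field of transcendence degree
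at most~$j$.

Here is what was known. The classical Tschirnhaus transformation gives
$d_j(S_n)\le (n-j)!$. There is a $j$-reducing extension of degree prime to a
prime $p$ if and only if $j\ge\lfloor n/p\rfloor$ \cite[Corollary 4.2]{MR}.
Farb and Wolfson \cite{FW} obtain lower bounds for $j=1$, for various groups,
from Castelnuovo's inequality. Shukla proves that $d_1(S_5)=4$, that $6$
divides $d_1(S_n)$ for $n\ge6$, and that for every abelian subgroup
$A\subseteq G$ the number $d_j(G)$ is at least the smallest index in $A$ of a
subgroup of rank at most $j$ \cite{Sh}. For $S_n$ and $j\ge 2$ these lower
bounds are at most exponential in $n$.

For a real number $x>0$ let $\ell(x)$ be the least common multiple of the
positive integers $\le x$, so that $\ell(x)=1$ for $x<2$. Put
\[
N(n,j)=\prod_{i>j}\ell(n/i).
\]
Our main result is the following.

\begin{introA}
Let $G=S_n$ and $0\le j\le n$.
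\begin{itemize}
\item[(i)] The greatest common divisor of the degrees of the $j$-reducing
extensions is $N(n,j)$.
\item[(ii)] If $k$ is algebraically closed, every sufficiently large multiple
of $N(n,j)$ is the degree of a $j$-reducing extension. For $j\ge1$ this
extension can be chosen linearly disjoint from the splitting field of $f$.
\end{itemize}
\end{introA}

The last sentence shows that the answer does not change if one only allows
irreducible covers, as in \cite{FW}. For the least degree we deduce the
following estimate.

\begin{introB}
For $1\le j\le n$ we have
\[
\Big(\frac{n}{50j}\Big)^{n}\le d_j(S_n)\le (n-j)!.
\]
In particular, if $j=n^{o(1)}$ then $d_j(S_n)=(n!)^{1-o(1)}$.
\end{introB}

So, on a logarithmic scale, reducing the general polynomial to few parameters
costs as much as adjoining all its roots. Both results rest on a statement
about arbitrary finite groups.

\begin{introC}
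Let $G$ be a finite group and $K'/K$ a $j$-reducing extension. If $H$ is a
subgroup of $G$ of exponent $e$, then $|H|$ divides $e^{\,j}\,[K':K]$.
\end{introC}

To prove it we turn $K'$ into an equivariant zero-cycle on a $G$-variety of
dimension at most $j$. On the standard models of Reichstein and Youssin
\cite{RY} the quotient stack is also a quotient by a torus. A theorem of Brion
\cite{Bri} then provides generators for the equivariant zero-cycles, and their
degrees can be computed on the quotient variety. For $j=1$, the passage from
$K'$ to an invariant divisor class on a curve is used in \cite{Sh}.

We do not determine the finitely many exceptions in Theorem
\ref{thm:main}(ii). In particular $N(n,j)=1$ for $j\ge\lfloor n/2\rfloor$, and
we obtain no new bound for $\ed_k(S_n)$ or for the resolvent degree. A question
about the exceptions is stated at the end of \S\ref{sec:size}.

\section{Standard models}\label{sec:models}

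In this section $k$ is algebraically closed and $G$ is a finite group. We
collect the geometric facts that we need. Varieties are reduced, but need not
be connected.

\begin{defi}
A \emph{standard model} is a smooth projective $G$-variety $X$ of pure
dimension, together with a $G$-stable simple normal crossings divisor $D$, such
that
\begin{itemize}
\item[(i)] $G$ acts freely on $X\smallsetminus D$;
\item[(ii)] for every irreducible component $D'$ of $D$ and every $g\in G$,
either $gD'=D'$ or $gD'\cap D'=\emptyset$.
\end{itemize}
\end{defi}

Every $G$-Galois algebra over a finitely generated extension of $k$ is the
algebra of rational functions of a standard model. Indeed, it has a projective
$G$-model, and this becomes standard after equivariant resolution of
singularities and further equivariant blow-ups \cite[Theorem 3.2 and Corollary
3.6]{RY}. A standard model for $G$ is also one for every subgroup of $G$.

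Fix a standard model $(X,D)$. Let $D_1,\dots,D_r$ be the sums of the $G$-orbits
of irreducible components of $D$. By (ii) each $D_i$ is smooth. It is
$G$-stable, so $\mathcal L_i=\OO_X(D_i)$ has a canonical $G$-linearization. The
next lemma is a form of the description of stabilizers in \cite[\S4]{RY}.

\begin{lemm}\label{lem:faithful}
For every $x\in X(k)$, the stabilizer $G_x$ acts faithfully on
$\bigoplus_{i\,:\,x\in D_i}\mathcal L_i|_x$.
\end{lemm}

\begin{proof}
If $x\in D_i$ then $\mathcal L_i|_x=T_xX/T_xD_i$. Suppose that $g\in G_x$ acts
trivially on all these lines. By complete reducibility $(T_xX)^g$ maps onto
each of them. The fixed locus $X^g$ is smooth, with tangent space $(T_xX)^g$
at $x$. Hence its irreducible component through $x$ is contained in no $D_i$.
Thus $g$ fixes a point of $X\smallsetminus D$, and $g=1$.
\end{proof}

\begin{coro}\label{cor:inertia}
Let $e$ be the exponent of $G$ and $Z\subseteq X$ an irreducible closed
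subvariety of codimension $c$. Let $A_Z$ be the subgroup of $G$ fixing $Z$
pointwise. Then $|A_Z|$ divides $e^c$.
\end{coro}

\begin{proof}
Since $D$ has simple normal crossings, a general point $x\in Z$ lies on at most
$c$ of the $D_i$. By Lemma \ref{lem:faithful} the group $A_Z\subseteq G_x$
embeds in $\mu_e^{\,c}$.
\end{proof}

We shall also use the following well-known case of Kempf's descent lemma.

\begin{lemm}\label{lem:descent}
Let $Y$ be a projective $G$-variety and $\mathcal L$ a $G$-linearized line
bundle on $Y$. If $e$ is a multiple of the exponent of $G$, then
$\mathcal L^{\otimes e}$ is the pull-back of a line bundle on $Y/G$.
\end{lemm}

\begin{proof}
The stabilizers act trivially on the fibers of $\mathcal L^{\otimes e}$. So on
any orbit this bundle has an invariant section without zeros. Extend it to a
$G$-stable affine neighborhood and average over $G$. In this way we get
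invariant local generators of $\mathcal L^{\otimes e}$. Their transition
functions are invariant and define the required line bundle.
\end{proof}

\section{Equivariant zero-cycles and a general divisibility}\label{sec:cycles}

We use the equivariant Chow groups $\CH^G_i$ of Edidin and Graham \cite{EG}. An
invariant cycle of dimension $i$ has a class in $\CH^G_i$. Pull-back along an
equivariant vector bundle is an isomorphism. Up to a shift by the dimension of
the group, these groups depend only on the quotient stack. Finally there is a
map $\CH^G_i\to\CH_i$, which forgets the action and is compatible with classes
of invariant cycles, flat pull-backs and Chern classes. If $X$ is projective,
the \emph{degree} of $z\in\CH_0^G(X)$ is the degree of its image in
$\CH_0(X)$.

We keep the assumptions and notation of \S\ref{sec:models} until Theorem
\ref{thm:general}. If $Z\subseteq X$ is an irreducible closed subvariety, $GZ$
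denotes the reduced union of its translates.

\begin{lemm}\label{lem:generators}
The group $\CH^G_0(X)$ is generated by the classes
\begin{equation}\label{eq:generator}
c_1(\mathcal L_{i_1})\cdots c_1(\mathcal L_{i_m})\cap[GZ],
\end{equation}
where $m\ge0$, the indices $i_1,\dots,i_m$ are arbitrary, and $Z\subseteq X$ is
an irreducible closed subvariety of dimension $m$.
\end{lemm}

\begin{proof}
Let $T=\mathbb G_m^r$ and let $P\to X$ be the fiber product of the complements
of the zero sections in $\mathcal L_1,\dots,\mathcal L_r$. It is a $T$-torsor,
and $P$ is quasi-projective. The group $G$ acts on $P$ and commutes with $T$.
By Lemma \ref{lem:faithful} this action is free. Hence
\[
[X/G]\simeq[P/(G\times T)]\simeq[(P/G)/T],
\]
and $\CH_i^G(X)\simeq\CH^T_{i+r}(P/G)$. Under this isomorphism the classes
$[GZ]$ correspond to the classes of the irreducible $T$-stable closed
subvarieties of $P/G$. The operators $c_1(\mathcal L_i)$ correspond, up to
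sign, to the first Chern classes of the standard characters of $T$.

By \cite[Theorem 2.1]{Bri}, the $T$-equivariant Chow group of any $T$-scheme of
finite type is generated by the classes of the irreducible $T$-stable closed
subvarieties, as a module over the symmetric algebra over $\ZZ$ of the
character group of $T$. Taking the homogeneous part corresponding to
$\CH_0^G(X)$ gives the lemma.
\end{proof}

\begin{prop}\label{prop:degree}
Let $e$ be the exponent of $G$ and let $X$ be a standard model of dimension
$j$. Then $|G|$ divides $e^{\,j}\deg z$ for every $z\in\CH_0^G(X)$.
\end{prop}

\begin{proof}
We may assume that $z$ is the class \eqref{eq:generator}. Let
$\pi\colon X\to X/G$ be the quotient map. By Lemma \ref{lem:descent} we have
$\mathcal L_i^{\otimes e}\simeq\pi^*\mathcal M_i$ for line bundles
$\mathcal M_i$ on the projective variety $X/G$. A general point of $Z$ has
stabilizer $A_Z$, so $\pi_*[GZ]=[G:A_Z]\,[\pi(Z)]$. The projection formula
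gives
\[
e^m\deg z=[G:A_Z]\,
\deg\big(c_1(\mathcal M_{i_1})\cdots c_1(\mathcal M_{i_m})\cap[\pi(Z)]\big).
\]
The last degree is an integer. Thus $|G|$ divides $|A_Z|\,e^m\deg z$. By
Corollary \ref{cor:inertia}, $|A_Z|$ divides $e^{\,j-m}$.
\end{proof}

We now return to an arbitrary field $k$ of characteristic zero.

\begin{theo}\label{thm:general}
Let $G$ be a finite group and $K'/K$ a $j$-reducing extension. If $H$ is a
subgroup of $G$ of exponent $e$, then $|H|$ divides $e^{\,j}\,[K':K]$.
\end{theo}

\begin{proof}
Put $d=[K':K]$. The algebra $K'\otimes_K\bar k(V)^G$ is a product of field
extensions of $\bar k(V)^G$. Each of them is $j$-reducing relative to $\bar k$,
and their degrees add up to $d$. So we may assume that $k$ is algebraically
closed.

Let $\tau_{K'}$ descend to a torsor $\tau_0$ over a subfield $K_0\subseteq K'$
of transcendence degree $j_0\le j$. The field $K_0$ is finitely generated over
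$k$, because $K'$ is. Let $X$ be a standard model of the Galois algebra
corresponding to $\tau_0$; it has dimension $j_0$. The total space
$\Spec(L\otimes_KK')$ of $\tau_{K'}$ maps $G$-equivariantly to $\Spec L$ and
to $X$. We get an $L$-morphism
\[
\Spec(L\otimes_KK')\longrightarrow X_L=\Spec L\times_kX,
\]
which is equivariant for the diagonal action. The push-forward of the
fundamental cycle is a $G$-invariant zero-cycle of degree $d$ on $X_L$. Now
$X_L$ is the generic fiber of $V\times X\to V$. Taking closures, we obtain a
$G$-invariant cycle $\Gamma$ on $V\times X$ of dimension $\dim V$.

The projection $q\colon V\times X\to X$ is an $H$-equivariant vector bundle of
rank $\dim V$. Therefore $[\Gamma]=q^*z$ for some $z\in\CH^H_0(X)$. If we
forget the action and restrict this equality to $X_L$, we find $\deg z=d$.
Since $X$ is a standard model for $H$, Proposition \ref{prop:degree} shows
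that $|H|$ divides $e^{\,j_0}d$.
\end{proof}

\begin{rema}
For $K'=K$ the theorem says that a group $G$ of exponent $e$ has order dividing
$e^{\ed_k(G)}$. As $\ed_k(G)\le\dim V$, this recovers in characteristic zero
the bound $|G|\le e^{\dim V}$ of Herzog and Praeger \cite{HP}.
\end{rema}

\section{The general polynomial}\label{sec:polynomial}

From now on $G=S_n$ and $V=k^n$, unless otherwise stated. This section is
devoted to the following result.

\begin{theo}\label{thm:main}
Let $G=S_n$ and $0\le j\le n$.
\begin{itemize}
\item[(i)] The greatest common divisor of the degrees of the $j$-reducing
extensions is $N(n,j)$.
\item[(ii)] If $k$ is algebraically closed, every sufficiently large multiple
of $N(n,j)$ is the degree of a $j$-reducing extension. For $j\ge1$ this
extension can be chosen linearly disjoint from the splitting field of $f$.
\end{itemize}
\end{theo}

We first describe $N(n,j)$ in two other ways. Let $v_p$ be the $p$-adic
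valuation. For $J\subseteq\{1,\dots,n\}$ let $B_J$ be the product of the
elements of $\{1,\dots,n\}\smallsetminus J$.

\begin{lemm}\label{lem:number}
For every prime $p$,
\begin{equation}\label{eq:valuation}
v_p(N(n,j))=\sum_{s\ge1}\max\big(\lfloor n/p^s\rfloor-j,\,0\big).
\end{equation}
Moreover $N(n,j)$ is the greatest common divisor of the $B_J$ with $|J|=j$. In
particular it divides $n!$.
\end{lemm}

\begin{proof}
Both sides of \eqref{eq:valuation} count the pairs $(i,s)$ with $i>j$, $s\ge1$
and $ip^s\le n$. Next, $v_p(B_J)$ is the sum over $s\ge1$ of the number of
multiples of $p^s$ in $\{1,\dots,n\}\smallsetminus J$. This number is at least
$\max(\lfloor n/p^s\rfloor-j,0)$. Equality holds for all $s$ at once if $J$
consists of $j$ elements with the largest $p$-adic valuations.
\end{proof}

\begin{prop}\label{prop:lower}
The degree of every $j$-reducing extension is divisible by $N(n,j)$.
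\end{prop}

\begin{proof}
Let $d$ be this degree and $p$ a prime. Let $t\ge 0$ be the number of $s\ge1$
with $\lfloor n/p^s\rfloor>j$. Write $n=ap^t+b$ with $0\le b<p^t$, and let $H$
be a Sylow $p$-subgroup of $(S_{p^t})^a\times S_b\subseteq S_n$. The cycles of
an element of $H$ have lengths which are powers of $p$ not exceeding $p^t$. So
the exponent of $H$ divides $p^t$. By Legendre's formula
\[
v_p(|H|)=\sum_{s=1}^t\big(ap^{t-s}+\lfloor b/p^s\rfloor\big)
=\sum_{s=1}^t\lfloor n/p^s\rfloor .
\]
Theorem \ref{thm:general} and \eqref{eq:valuation} now give
$v_p(d)\ge v_p(|H|)-jt=v_p(N(n,j))$.
\end{proof}

We turn to the construction of reducing extensions. Let
$\sigma_1,\dots,\sigma_n$ be the elementary symmetric functions. They define
the quotient map $\sigma\colon V\to\mathbb A^n$, which is finite and flat. It is
\'etale on the open subset $V^\circ$ where the coordinates are distinct. We
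regard $V$ as the open subset $y_0\neq0$ of $\PP=\PP(V\oplus k)$.

The twist of $V$ by $\tau$ is the $K$-vector space $E=K[x]/(f)$. The
$\sigma_i$ become, up to sign, the coefficients of the characteristic
polynomial, and the twist of $V^\circ$ is the variety of generators of the
algebra $E$. A $G$-stable subvariety $X\subseteq\PP$ has a twist
$X^\tau\subseteq\PP(E\oplus K)$. Over $L$ the two differ by a linear change of
coordinates.

We call a closed subvariety $X\subseteq\PP$ \emph{admissible} if it is
$G$-stable, has pure dimension $j$, and all its irreducible components meet
$V^\circ$. In this case $X^\circ$ denotes the smooth locus of $X\cap V^\circ$.

\begin{lemm}\label{lem:points}
Let $X$ be admissible. The residue field of every closed point of
$(X^\circ)^\tau$ is a $j$-reducing extension of $K$. Moreover $\deg X$ is a sum
of degrees of such points.
\end{lemm}

\begin{proof}
A closed point with residue field $K'$ is a generator of $E\otimes_KK'$. Up to
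sign, the coefficients of its characteristic polynomial form a $K'$-point of
the $j$-dimensional $k$-variety $\sigma(X\cap V)$. Hence they generate a field
of transcendence degree at most $j$. Since $K$ is infinite and of
characteristic zero, a general $K$-linear subspace of codimension $j$ meets
$X^\tau$ in a reduced subscheme of length $\deg X$ contained in
$(X^\circ)^\tau$.
\end{proof}

The next lemma is the classical count for Tschirnhaus transformations. The
coefficients are set equal to constants rather than to zero, so that the
transformed polynomial stays separable.

\begin{lemm}\label{lem:bezout}
Let $|J|=j$ and let $c=(c_1,\dots,c_n)$ be a $k$-point of the open subset
$\sigma(V^\circ)\subseteq\mathbb A^n$. The equations
\[
\sigma_i(y)=c_i\,y_0^{\,i}\qquad(i\notin J)
\]
define an admissible subvariety $X_{J,c}\subseteq\PP$ of degree $B_J$.
\end{lemm}

\begin{proof}
The $\sigma_i$ form a regular sequence, so the intersection of $X_{J,c}$ with
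$y_0=0$ has dimension $j-1$ (it is empty if $j=0$). Thus $X_{J,c}$ is a
complete intersection of dimension $j$ and degree $B_J$, with no component at
infinity. Its affine part is the inverse image under $\sigma$ of a
$j$-dimensional affine subspace through $c$. By flatness every component
dominates this subspace, over whose generic point $\sigma$ is \'etale. So every
component meets $V^\circ$ and $X_{J,c}$ is generically reduced. Being a
complete intersection, it is reduced.
\end{proof}

For part (ii) of the theorem we need a single irreducible variety which
accounts for all the sets $J$. We obtain it by linkage.

\begin{lemm}\label{lem:linkage}
Suppose that $k$ is algebraically closed and $1\le j<n$. There is an
irreducible admissible $X\subseteq\PP$ with $\deg X\equiv N(n,j)\pmod{n!}$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:number} there are integers $m_J\ge0$, for $|J|=j$, such that
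\[
\sum_Jm_JB_J\equiv-N(n,j)\pmod{n!}.
\]
For each $J$ choose $m_J$ general points $c$, and let $X_0$ be the union of all
the corresponding $X_{J,c}$. These varieties lie over distinct affine
subspaces of $\mathbb A^n$, so no two of them share a component. Hence $X_0$
is admissible of degree $\sum m_JB_J$.

Let $\pi\colon\PP\to\PP/G$ be the quotient map and $\mathcal I$ the ideal sheaf
of $Y_0=\pi(X_0)$. By Lemma \ref{lem:descent}, $\OO(n!)\simeq\pi^*\mathcal M$
for a line bundle $\mathcal M$, which is ample because $\pi$ is finite and
surjective. For large $m$ the global sections of
$\mathcal I\otimes\mathcal M^{\otimes m}$ generate this sheaf and define an
immersion of $(\PP/G)\smallsetminus Y_0$ in a projective space. Take $n-j$
general sections and pull them back to $\PP$. We get $n-j$ hypersurfaces, each
$G$-stable and of degree $m\cdot n!$.

On $\PP\smallsetminus X_0$ they are general members of a linear system which
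defines a quasi-finite morphism. Since $j\ge1$, Bertini's theorem
\cite[\S6]{Jo} shows that they meet there in a smooth irreducible variety of
dimension $j$, which intersects $V^\circ$. Its closure $X$ is irreducible and
admissible.

On each component of $Y_0$ choose a smooth point of $Y_0$ lying in
$\sigma(V^\circ)$. The $n-j$ general sections generate
$\mathcal I\otimes\mathcal M^{\otimes m}$ at these points, and $\pi$ is \'etale
above them. Therefore the intersection cycle of our hypersurfaces is
$[X_0]+[X]$. By B\'ezout's theorem $\deg X=(m\cdot n!)^{n-j}-\deg X_0$, which
gives the congruence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Proposition \ref{prop:lower} the greatest common divisor is a multiple
of $N(n,j)$. By Lemmas \ref{lem:points} and \ref{lem:bezout} it divides every
$B_J$ with $|J|=j$. So it divides $N(n,j)$ by Lemma \ref{lem:number}.

(ii) If $j=0$ then $N(n,0)=n!$, and we can take finite extensions of $L$. If
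$j=n$ then every extension is $j$-reducing, and we can take $K(a_1^{1/d})$.
Assume now $1\le j<n$, and let $X$ be as in Lemma \ref{lem:linkage}.

The $K$-variety $U=(X^\circ)^\tau$ is smooth and geometrically integral. By
Lemma \ref{lem:points} it has closed points whose degrees add up to $\deg X$.
It also has a closed point of degree $n!$, namely the twist of the orbit of a
$k$-point of $X^\circ$. Choose a smooth projective compactification of $U$. By
\cite{KA} it contains a smooth projective geometrically integral curve $C$
through all these points. Since $N(n,j)$ divides $n!$, we have
$\gcd(\deg X,n!)=N(n,j)$. Hence $C$ has a divisor of degree $N(n,j)$.

Let $d$ be a sufficiently large multiple of $N(n,j)$. By Riemann--Roch there is
a morphism $C\to\PP^1_K$ of degree $d$. The field $K=k(a_1,\dots,a_n)$ is
Hilbertian, and every Hilbert subset of its finite separable extension $L$
contains a Hilbert subset of $K$ \cite[Chapters 12 and 13]{FJ}. As $C_L$ is
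integral, there are infinitely many $t\in K$ whose fiber is integral and
remains so over $L$. Choose $t$ so that this fiber avoids the finite set
$C\smallsetminus U$. It is then a closed point of $U$ whose residue field has
degree $d$ and is linearly disjoint from $L$. This field is $j$-reducing by
Lemma \ref{lem:points}.
\end{proof}

\section{The size of a reducing extension}\label{sec:size}

We begin with a reformulation of Theorem \ref{thm:main}(i) at a single prime.
The case $b=0$ is the formula $\lfloor n/p\rfloor$ for the essential
$p$-dimension of $S_n$ recalled in the introduction.

\begin{coro}
Let $p$ be a prime and $b\ge0$. The minimum of $\ed_k(\tau_{K'})$ over the
finite extensions $K'/K$ with $v_p([K':K])\le b$ is the least $j\ge0$ such that
\[
\sum_{s\ge1}\max\big(\lfloor n/p^s\rfloor-j,\,0\big)\le b.
\]
\end{coro}

\begin{proof}
By Theorem \ref{thm:main}(i), the least $p$-adic valuation of the degree of a
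$j$-reducing extension is $v_p(N(n,j))$. Now use \eqref{eq:valuation}.
\end{proof}

Taking all the primes together we obtain the following.

\begin{coro}\label{cor:size}
For $1\le j\le n$ we have
\[
\Big(\frac{n}{50j}\Big)^{n}\le d_j(S_n)\le (n-j)!.
\]
In particular, if $j=n^{o(1)}$ then $d_j(S_n)=(n!)^{1-o(1)}$.
\end{coro}

\begin{proof}
The upper bound follows from Lemmas \ref{lem:points} and \ref{lem:bezout} with
$J=\{n-j+1,\dots,n\}$.

For the lower bound put $M=\lfloor n/j\rfloor$, so that $n/(2j)\le M\le n/j$.
Let $\Lambda$ be the von Mangoldt function. We have
$\sum_{m\le M}\Lambda(m)=\log\ell(M)\le M\log3$ by \cite{Ha}, and
\[
M\sum_{m\le M}\frac{\Lambda(m)}m\ge\sum_{m\le M}\Lambda(m)\lfloor M/m\rfloor
=\log M!\ge M(\log M-1).
\]
Therefore \eqref{eq:valuation} gives
\begin{align*}
\log N(n,j)&=\sum_{m\le M}\Lambda(m)\big(\lfloor n/m\rfloor-j\big)\\
&\ge n(\log M-1)-(j+1)M\log3\\
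&\ge n\Big(\log\frac{n}{2j}-1-2\log3\Big)\ \ge\ n\log\frac n{50j}.
\end{align*}
We conclude by Proposition \ref{prop:lower}. The last assertion follows from
$\log n!\sim n\log n$.
\end{proof}

Equivalently, after an extension of any degree $d<n!$ the general polynomial
still needs at least $n/(50\,d^{1/n})$ parameters. So an extension of degree
exponential in $n$ always leaves a positive proportion of them.

\begin{exam}
Here are some values of $N(n,j)$.
\[
\begin{array}{c|rrrrrrr}
n&5&6&7&8&9&10&12\\\hline
j=1&2&12&12&48&144&1440&17280\\
j=2&1&2&2&4&12&24&288\\
j=3&1&1&1&2&2&4&24
\end{array}
\]
Since $d_1(S_5)=4$ by \cite[Theorem C]{Sh}, exceptions do occur in Theorem
\ref{thm:main}(ii).

The value $N(8,1)=48$ shows that non-abelian subgroups are needed in
Proposition \ref{prop:lower}. An abelian $2$-subgroup of $S_8$ has order at
most $16$. Applied to such a subgroup with $j=1$, Theorem \ref{thm:general}
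gives at best divisibility by $8$.
\end{exam}

\begin{exam}
Let $G=\operatorname{GL}_r(\mathbb F_q)$, where $q$ is a power of $p$. The
unitriangular subgroup has order $q^{r(r-1)/2}$ and exponent less than $pr$.
Theorem \ref{thm:general} gives
\[
d_j(G)\ge q^{r(r-1)/2}/(pr)^j.
\]
\end{exam}

Corollary \ref{cor:size} shows that for $1\le j\le n^{1-\varepsilon}$ one has
$d_j(S_n)\ge((n-j)!)^{\varepsilon-o(1)}$. When $j$ is proportional to $n$ our
lower bound is at most exponential, and by Theorem \ref{thm:main}(i) no
stronger divisibility holds. We leave the following question open.

\smallskip
\textit{(Q) Is $d_j(S_n)=(n!)^{1-o(1)}$ whenever $j=o(n)$?}

\end{document}
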